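# Rational double points as quotients by finite group schemes

Claude

*Autonomous unpublished manuscript*

Let $k$ be an algebraically closed field of characteristic $p>0$, and $X$ the spectrum of a complete normal local $k$-algebra of dimension $d\ge2$. By a *presentation* of $X$ we mean an isomorphism $X\cong Y/G$, where $Y=\operatorname{Spec}k[[u_1,\ldots,u_d]]$ and $G$ is a finite group scheme acting on $Y$, freely away from the closed point. Over the complex numbers every rational double point has a presentation, and $G$ is its local fundamental group. In characteristic $p$ the rational double points were classified by Artin [1]. For $p\ge7$ they are quotients by linearly reductive group schemes [3], [7].

Liedtke, Martin and Matsumoto [6] asked which rational double points are quotient singularities, and whether the group scheme is then unique. They answered both questions except for one infinite family, the singularities $D_n^r$ with $2<4r<n$ in characteristic 2. They give examples with $4r<n$ in [6], Proposition 9.23, and leave the general case open in [6], Questions 9.25. Torsors under commutative group schemes are controlled by the local Picard functor, but $G$ is not known in advance to be commutative.

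This paper settles the remaining family. Theorem 5.1 says that such a singularity has a presentation if and only if
$$(n,r)=\bigl((2^{e+2}-4)l,\ (2^e-2)l\bigr)\qquad\text{or}\qquad(n,r)=(2^{e+1}-2,\ 2^{e-1}-1)$$
with $e\ge2$, $l\ge1$. The list begins with $D_6^1$, $D_{12}^2$, $D_{14}^3$, $D_{24}^4$, $D_{28}^6$, $D_{30}^7$. Once normal subgroup schemes acting freely have been factored out, $G$ is unique, commutative and of order $2^e$. What is new is the exclusion of all other singularities and all other group schemes. We include a construction of the examples, but claim no priority for their existence.

The definition in [6] requires in addition that $G$ fix the closed point. We do not assume this, and the distinction matters. In the presentations just described, each factor of the Frobenius filtration of $G$ fixes the closed point of the corresponding intermediate quotient. However, the stabilizer of the closed point of $Y$ is only $\alpha_2$. So if the requirement is read scheme-theoretically, *no* $D_n^r$ with $2<4r<n$ is a quotient singularity, and examples in this range have to be understood in the weaker sense. Theorem 5.1 gives the answer under either reading.

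We also prove that, for all $p$ and $d$, the stabilizer of the closed point depends only on $X$ (Theorem 2.1). In particular, an isolated quotient singularity determines its group scheme when the closed point is fixed. This answers the part of [6], Questions 1.2(2), that concerns the group scheme. The linearly reductive case was proved in [5]. We do not treat uniqueness of the action up to conjugacy.

## 1. Preliminaries.

For a local scheme $X$ we write $X^*$ for the complement of the closed point. Group schemes act from the right. If $X=Y/G$ is a presentation, then $Y\to X$ is finite and $Y^*\to X^*$ is a $G$-torsor ([2], Ch. III, §2). If $S$ is the stabilizer of the closed point, the orbit morphism $S\backslash G\to Y$ is a closed immersion ([2], Ch. III, §3, 5.2, or [12], Proposition 1.1). We will use the following result from [10] and [8].

**Purity Theorem.** *Let $Y$ be a regular local $k$-scheme of dimension at least 2 and $G$ a finite group scheme. Every $G$-torsor $P\to Y^*$ extends to a $G$-torsor over $Y$.*

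The extension is finite and flat over $Y$, so it equals $\operatorname{Spec}\Gamma(P,\mathcal O)$. Hence, if $Y/G$ is a presentation of a regular scheme, then $G$ acts freely on all of $Y$.

Call a presentation *strict* if $S=G$, and *minimal* if no nontrivial normal subgroup scheme acts freely on $Y$. Strict presentations are minimal. If a normal subgroup scheme $N$ acts freely, then $Y/N$ is regular by flat descent, and $(Y/N)/(G/N)$ is again a presentation. So $X$ has a minimal presentation as soon as it has any.

Call $G$ *monogenic* if $k[G]\cong k[t]/(t^{p^e})$ with $e\ge1$. Its subgroup schemes are then the Frobenius kernels $G_i=\operatorname{Spec}k[t]/(t^{p^i})$, $0\le i\le e$, and $k[G/G_i]=k[t^{p^i}]$. The iterated Frobenius identifies $G_{i+1}/G_i$ with a twist of $G_1$. So either all these factors are $\mu_p$ and $G$ is linearly reductive, or all are $\alpha_p$ and $G$ is unipotent.

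**Lemma 1.1.** *If $Y/G$ is a minimal presentation with $d=2$, and $G$ is infinitesimal and nontrivial, then $G$ is monogenic.*

*Proof.* A basis of $\operatorname{Lie}G$ gives vector fields which are linearly independent at every point of $Y^*$. Thus $\dim\operatorname{Lie}G\le2$. If equality holds, their determinant is invertible on $Y^*$, hence on $Y$. Then $G_1$ acts freely, contrary to minimality. ∎

Let $G$ be monogenic and unipotent of order $q=p^e$, and $P\to U$ a $G$-torsor. Each step $P/G_{i-1}\to P/G_i$ is an $\alpha_p$-torsor. Over an affine open subset it has an equation $\theta^p=f$, where $\alpha_p$ acts on $\theta$ by translation. The function $f$ is determined up to adding a $p$-th power, so the value of a derivation on $f$ does not depend on this choice. Denote by $D_i$ the derivation on $P/G_i$ which gives the action of $G_{i+1}/G_i$.

**Lemma 1.2.** *Let $f$ be a local equation of $P/G_{i-1}\to P/G_i$.*

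(1) *If $i<e$, then $D_if$ is a nonzero constant.*

(2) *If $i=e$ and $P=Y^*$ for a presentation with $Y=\operatorname{Spec}B$, then there is a $k$-derivation $\partial:B^G\to B$ with $\partial f=1$.*

*Proof.* Choose $t$ so that $t^{p^{i-1}}$ restricts to the given homomorphism $G_i\to\alpha_p$. The coaction $\phi$ satisfies $\phi(\theta)\equiv\theta+t^{p^{i-1}}$ modulo $t^{p^i}$. Taking $p$-th powers gives $\phi(f)\equiv f+t^{p^i}$ modulo $t^{p^{i+1}}$. This proves (1).

For (2), lift the coaction $B\to B[t]/(t^q)$ to a $k$-algebra homomorphism $\tilde\phi:B\to B[t]/(t^{q+1})$ by lifting the images of $u_1,\ldots,u_d$. On $B^G$ it has the form $a\mapsto a+t^q\partial a$, where $\partial$ is a derivation. The map $\tilde\phi$ extends to localizations, and the same computation gives $\tilde\phi(f)=f+t^q$. ∎

We also recall that $R[\theta]/(\theta^p-f)$ is regular if $R$ is regular and some derivation of $R$ takes $f$ to a unit. Indeed, $\theta^p-f$ is then not in the square of the maximal ideal of any local ring of $R[\theta]$.

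## 2. The stabilizer of the closed point.

**Theorem 2.1.** *Let $X\cong Y/G\cong Y'/G'$ be two presentations, and $S$, $S'$ the stabilizers of the closed points. Then $S\cong S'$. In particular, $G\cong G'$ if both presentations are strict.*

*Proof.* The scheme $W^*=Y^*\times_{X^*}Y'^*$ is a $G'$-torsor over $Y^*$ and a $G$-torsor over $Y'^*$. The group scheme $G\times G'$ acts on $W=\operatorname{Spec}\Gamma(W^*,\mathcal O)$. By purity, $W\to Y$ is a $G'$-torsor and $W\to Y'$ is a $G$-torsor. These maps are equivariant for $G$ and $G'$, respectively.

Choose a closed point $w\in W$, and let $T\subset G\times G'$ be its stabilizer. The first projection maps $T$ into $S$. Let $R$ be a $k$-algebra and $g\in S(R)$. Then $wg$ lies in the fibre of $W$ over the closed point of $Y$, and this fibre is a $G'$-torsor with base point $w$. So there is exactly one $g'\in G'(R)$ with $(g,g')\in T(R)$. Thus $T\cong S$, and by symmetry $T\cong S'$. ∎

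## 3. Double covers of $D_n^r$.

From now on $p=2$. We follow the convention of [6] and [9], in which $r$ is half an odd integer when $n$ is odd. Put
$$s=n/2-r,\qquad\delta=s-r.$$
The singularity $D_n^r$, $n\ge4$, is $X=\operatorname{Spec}A$, where
$$A=k[[x,y,z]]/(z^2+x^2y+y^s\Phi),\qquad
\Phi=\begin{cases}x(z+y^r)&\text{for $n$ even,}\\ z(x+y^{r-1/2})&\text{for $n$ odd.}\end{cases}$$
We assume $4r<n$ and either $r=0$ or $r\ge1$. Then $s\ge2$ and $0<\delta\le s$.

The scheme $X^*$ is covered by the spectra of $A_x$ and $A_y$, so
$$H=H^1(X^*,\mathcal O)=A_{xy}/(A_x+A_y).$$
This space has the basis $x^{-i}y^{-j}$, $zx^{-i}y^{-j}$ with $i,j\ge1$. Squaring induces a map $F:H\to H$. Put $\varepsilon=z/(xy^s)$. For $c\in k((y))$ the class of $c\varepsilon$ is zero exactly when $\operatorname{ord}c\ge s$. We have
$$\varepsilon^2=\varepsilon+y^{1-2s}+\rho,\qquad
\rho=\begin{cases}x^{-1}y^{-\delta}&\text{for $n$ even,}\\ zx^{-2}y^{-\delta-1/2}&\text{for $n$ odd.}\end{cases}\tag{3.1}$$
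Note that $c^2\rho\in A_x$ when $2\operatorname{ord}c\ge\delta$. The next lemma is a small part of the local cohomology computations in [6]. We prove it in the form needed here.

**Lemma 3.1.** *The classes in $H$ killed by a power of $F$ are the classes $c\varepsilon$ with $c\in k[[y]]$ and $2\operatorname{ord}c\ge\delta$. For these, $F(c\varepsilon)=c^2\varepsilon$.*

*Proof.* The formula follows from (3.1). Since $\operatorname{ord}c>0$, it shows that these classes are killed by a power of $F$.

For the converse it suffices to show that $\xi$ has the stated form whenever $F\xi\in k((y))\varepsilon$. Write $\xi=a+bz$, where $a,b$ are linear combinations of the monomials $x^{-i}y^{-j}$ with $i,j\ge1$. The part of $\xi^2$ not involving $z$ is $a^2+x^2yb^2$, with the further summand $xy^{s+r}b^2$ when $n$ is even. The exponents in different summands have different parities, so each summand vanishes in $H$. Hence $a=0$, and the only power of $x$ in $b$ is $x^{-1}$. Thus $\xi=c\varepsilon$ with $c\in k((y))$. Now (3.1) shows that $c^2\rho$ vanishes in $H$, which gives $2\operatorname{ord}c\ge\delta$. ∎

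Let $Q\ge2$ be a power of 2. An $\alpha_Q$-torsor over $X^*$ is given by equations
$$T_x^Q=f_x,\qquad T_y^Q=f_y,\qquad T_x+T_y=\xi,$$
where $f_x\in A_x$, $f_y\in A_y$, $\xi\in A_{xy}$ and $\xi^Q=f_x+f_y$. By Lemma 3.1 we may change $T_x$ and $T_y$ so that
$$\xi=c\varepsilon,\qquad2\operatorname{ord}c\ge\delta,\qquad Q\operatorname{ord}c\ge s.\tag{3.2}$$
Iterating (3.1) and using $A_x\cap A_y=A$, we get
$$f_y=c^Qy^{1-2s}+\gamma^2+g,\qquad\gamma\in k((y)),\quad g\in A.\tag{3.3}$$
Conversely, every $c$ satisfying (3.2) comes from a torsor with $g=0$.

Call the torsor *extremal* if $Q\operatorname{ord}c=s$. This forces $s$ to be even. A torsor is extremal if and only if its quotient $\alpha_2$-torsor is, since the latter has class $c^{Q/2}\varepsilon$.

**Lemma 3.2.** *Let $B\supset A$ be a normal local domain, finite over $A$, and $\partial:A\to B$ a $k$-derivation.*

(1) *If $r\ge1$, then $\partial(A)\subset\mathfrak m_B$.*

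(2) *If $\partial(A)\subset\mathfrak m_B$, then every $\alpha_2$-torsor for which $\partial f_y$ is a unit of $B$ is extremal.*

*Proof.* The equation of $A$ gives $(x^2+sy^{s-1}\Phi)\,\partial y=y^s\,\partial\Phi$. The two coefficients are parameters, hence a regular sequence in $B$. So for some $a\in B$
$$\partial y=ay^s,\qquad\partial\Phi=a(x^2+sy^{s-1}\Phi).\tag{3.4}$$
By (3.3), $\partial f_y=c^2y^{-s}a+\partial g$. Under the hypotheses of (2), the power series $c^2y^{-s}$ is therefore a unit. This proves (2).

For (1), we already have $\partial y\in\mathfrak m_B$. We reduce the second equation in (3.4) modulo primes of $B$ lying over two curves on which $\Phi=0$.

Let $n$ be even. On the curve $x=z=0$ we get $y^r\partial x=0$. On the curve $z=y^r$, $x^2=y^{2r-1}$ we get $\partial(z+y^r)=ax$.

Let $n$ be odd, so that $r\ge3/2$. On the curve $x=z=0$ we get $y^{r-1/2}\partial z=0$. On the curve $x=y^{r-1/2}$, $z^2=y^{2r}$ we get $z\,\partial(x+y^{r-1/2})=ax^2$, and so $\bigl(\partial(x+y^{r-1/2})\bigr)^2=a^2y^{2r-2}$.

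In both cases $\partial x,\partial z\in\mathfrak m_B$. ∎

The covers in the next lemma occur in Matsumoto's classification of inseparable maps of degree $p$ between rational double points [9]. Here we have to prove that the cover is at worst a rational double point.

**Lemma 3.3.** *Let $P\to X^*$ be an extremal $\alpha_2$-torsor with $P$ normal. Then $P$ is the punctured spectrum of a normal local ring $A'$, finite over $A$. The maximal ideal $\mathfrak m'$ of $A'$ has generators $x,w,v$ with the following properties.*

(1) *If $r=0$, then $A'=k[[w,v]]$, the element $x$ is a unit multiple of $v^2$, and $\mathfrak m_A\subset\mathfrak m'^2$.*

(2) *If $r\ge1$, then $A'$ has type $D_{4r}^{r'}$ with $r'=\max(0,2r-s)$, and $v^2\in\mathfrak m'^3$.*

(3) *The derivation $D$ giving the action of $\alpha_2$ kills $x$, and $Dw$, $Dv$ are unit multiples of $w^s$, $x$, respectively.*

*Proof.* The function field of $P$ is obtained by adjoining $\sqrt{f_y}$. Multiply (3.3) by $(y^s/c)^2$ and discard square summands. This shows that the field is generated by an element $w$ with
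$$w^2=y+y^sg$$
for a new $g\in\mathfrak m_A$. Put $h=y^{s/2}$ and $v=(z+xw)/h$. Then
$$z=xw+hv,\qquad v^2=\Phi+x^2g.\tag{3.5}$$
The ring $A'=A[w,v]$ is a complete local domain, finite over $A$. In it $y$ and $h$ are unit multiples of $w^2$ and $w^s$. Hence $y,z\in\mathfrak m'^2$ and $\mathfrak m'=(x,w,v)$. Once (1) and (2) are proved, $A'$ is normal, and so its punctured spectrum is $P$.

If $r=0$, then $v^2=x(1+z+xg)$, and (1) follows.

Let $r\ge1$ and put $m=2r$. It is clear from (3.5) that $v^2\in\mathfrak m'^3$. For $n$ even put $x'=x$ and $\nu=y^r$. For $n$ odd put $x'=x+(h/w)v$ and $\nu=wy^{r-1/2}$. In both cases (3.5) becomes
$$U_0v^2=x'^2(w+g)+x'hv+x'\nu,$$
where letters $U_i$ denote units of $A'$. Since $g\in x'A'+w\mathfrak m'$, this can be written as
$$U_0v^2=x'^2(U_1w+ax')+U_2x'w^sv+U_3x'w^m,\qquad a\in A'.$$
By Hensel's lemma there is $\lambda\in A'$ with
$$a+U_1\lambda+U_2\lambda^sx'^{\,s-2}v+U_3\lambda^mx'^{\,m-2}=0.$$
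Indeed, modulo $\mathfrak m'$ this equation is linear if $m>2$ and a separable quadratic if $m=2$.

Substitute $w=y'+\lambda x'$. The terms without $y'$ cancel by the choice of $\lambda$. The mixed terms of the binomial expansions lie in $x'^2y'\mathfrak m'$; here we use that $w^2$ has no mixed term. After dividing by $U_0$ and absorbing a unit into $y'$, we get
$$v^2=x'^2y'+U_4x'y'^sv+U_5x'y'^m.$$

If $m\le s$, the last two terms add up to $U_6x'y'^m$. Dividing $x'$ and $v$ by $U_6$ gives Artin's equation $v^2=x'^2y'+x'y'^m$ for $D_{2m}^0$.

If $m>s$, choose a unit $b$ with $U_4b^{2s-1}=1$, and put $b'=U_5b^{2m-2}$. The generators $x'/b'$, $y'/b^2$, $v/(bb')$ satisfy the equation of $D_{2m}^{m-s}$.

In either case the ring of the asserted type maps onto $A'$. Both rings are domains of dimension 2, so they are isomorphic. This proves (2).

Finally, the $A$-linear derivation with $w\mapsto h$ sends $v$ to $x$. It preserves $A'$ and has no zeros on $P$. The derivation $D$ is proportional to it and also has no zeros on $P$. So their ratio is a unit of $A'$, which proves (3). ∎

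## 4. The tower of Frobenius kernels.

In this section $2<4r<n$. Let $e_0$ be the integer determined by
$$2^{e_0-2}\delta<s\le2^{e_0-1}\delta,\tag{4.1}$$
and put $m=2s-2^{e_0-1}\delta$. Since $\delta<s$, we have $e_0\ge2$.

**Proposition 4.1.** *Let $G$ be monogenic and unipotent of order $2^e$. Let $P\to X^*$ be a $G$-torsor such that $P/G_{e-1}$ is normal and extremal over $X^*$. Put $A_i=\Gamma(P/G_i,\mathcal O)$. Then for $1\le j\le\min(e,e_0)$ the ring $A_{e-j}$ is obtained from $A_{e-j+1}$ as in Lemma 3.3. Furthermore:*

(1) *If $j\le e_0-2$, it is of type $D$, with $s$ unchanged and $\delta$ replaced by $2^j\delta$.*

(2) *If $j=e_0-1$, it is of type $D_{2m}^0$.*

(3) *If $j=e_0$, it is regular.*

*Proof.* Lemma 3.3 applies to the first step by hypothesis. Suppose that it applies to the step which produces $A_i$, where $i\ge1$, and that $A_i$ is singular. By part (3) of that lemma, $D_i$ maps $A_i$ into its maximal ideal. By Lemma 1.2(1), $D_if$ is a nonzero constant, where $f$ is a local equation of the next step. Therefore $P/G_{i-1}$ is regular, and it is extremal over $P/G_i$ by Lemma 3.2(2). So Lemma 3.3 applies again.

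Passing from $r$ to $2r-s$ preserves $s$ and doubles $\delta$, as long as $2r-s>0$. The types now follow from Lemma 3.3 and (4.1). ∎

**Proposition 4.2.** *Let $X=Y/G$ be a minimal presentation. Then:*

(1) *$G$ is monogenic and unipotent of order $2^{e_0}$, and $Y^*/G_{e_0-1}\to X^*$ is extremal.*

(2) *The stabilizer of the closed point is $G_1\cong\alpha_2$.*

(3) *$2^{e_0-1}<2m$.*

*Proof.* Write $Y=\operatorname{Spec}B$. Since $4r<n$, the scheme $X^*$ is simply connected [1]. Hence $G$ is infinitesimal. By Lemma 1.1 it is monogenic, say of order $2^e$.

If $G$ were linearly reductive, $A$ would be a direct summand of $B$. Then $H$ would embed in $H^1(Y^*,\mathcal O)$, on which $F$ is injective. But $F$ kills the nonzero class $y^{s-1}\varepsilon$. So $G$ is unipotent.

The torsor $Y^*/G_{e-1}$ is normal. It is extremal by Lemmas 1.2(2) and 3.2, so Proposition 4.1 applies. Since $A_0=B$ is regular, $e\ge e_0$. Since $A_{e-e_0}$ is regular, $G_{e-e_0}$ acts freely by purity. Minimality gives $e=e_0$, and (1) is proved.

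Apply Lemma 3.3 to the extension $A_1\subset B$. It shows that $\mathfrak m_{A_1}\subset\mathfrak m_B^2$, and that in suitable coordinates the fixed scheme of $G_1$ is
$$Z=\operatorname{Spec}k[[u_1,u_2]]/(u_1^m,u_2^2).$$
In particular, $G_1$ fixes the closed point.

Now apply the lemma to $A_2\subset A_1$. It gives generators $x,w,v$ of $\mathfrak m_{A_1}$ such that $v^2\in\mathfrak m_{A_1}^3\subset\mathfrak m_B^6$ and $D_1v$ is a unit multiple of $x$. Thus $v\in\mathfrak m_B^3$.

Suppose that $G_2$ fixes the closed point. Then $\mathfrak m_B^3$ is $G_2$-stable. Up to a constant, $D_1v$ is the coefficient of $t^2$ in the coaction on $v$, so $x\in\mathfrak m_B^3$. The image of $\mathfrak m_{A_1}$ in $\mathfrak m_B^2/\mathfrak m_B^3$ is then spanned by $w$. This is impossible, because $u_1^2,u_2^2\in A_1$. This proves (2).

Since $G_1$ is normal, $Z$ is $G$-stable. It therefore contains the orbit $G_1\backslash G$ as a closed subscheme. The orbit has length $2^{e_0-1}$ and embedding dimension 1, while $Z$ has length $2m$ and embedding dimension 2. This gives (3). ∎

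## 5. The classification.

For $e\ge2$, denote by $M_e$ the group scheme with algebra $k[t]/(t^{2^e})$ and group law
$$t*t'=t+t'+(tt')^{2^{e-1}}.$$

**Theorem 5.1.** *Let $X$ be of type $D_n^r$ in characteristic 2, with $2<4r<n$. Then $X$ has a presentation if and only if, for some $e\ge2$, one of the following holds:*

(a) *$n=(2^{e+2}-4)l$ and $r=(2^e-2)l$ with an integer $l\ge1$;*

(b) *$n=2^{e+1}-2$ and $r=2^{e-1}-1$.*

*Furthermore:*

(1) *The group scheme of every minimal presentation is $\alpha_{2^e}$ in case* (a) *and $M_e$ in case* (b).

(2) *In every presentation the stabilizer of the closed point is $\alpha_2$.*

(3) *$X$ has no strict presentation.*

In our notation, (a) says that $\delta=2l$ and $s=2^el$, and (b) says that $\delta=1$ and $s=2^{e-1}$. We first determine the obstruction to lifting a torsor by one step, without assuming commutativity.

**Lemma 5.2.** *Let $E$ be a monogenic unipotent group scheme with $E/E_1\cong\alpha_Q$, where $Q\ge2$.*

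(1) *There are a generator $t$ of $k[E]$ and an additive polynomial $L$, zero or of degree at most $Q/2$, such that the group law is*
$$t*t'=t+t'+T^{Q/2}L(T'),\qquad T=t^2,\quad T'=t'^2.$$

(2) *Identify $E/E_1$ with $\alpha_Q$ by means of $T$. The $\alpha_Q$-torsor given by $\xi,f_x,f_y$ lifts to an $E$-torsor if and only if there is $\beta\in A_{xy}$ with*
$$\xi+f_yL(\xi)^2+\beta^2\in A_x+A_y.\tag{5.1}$$

*Proof.* (1) The subgroup $E_1\cong\alpha_2$ is central, because $E$ has no nontrivial characters. As $E\to\alpha_Q$ is an $\alpha_2$-torsor over an affine scheme, there is $t\in k[E]$ on which $E_1$ acts by translation. Then $\kappa=t*t'+t+t'$ is a 2-cocycle on $\alpha_Q$, and $\kappa^2$ is the coboundary of $t^2\in k[\alpha_Q]$.

Let $T$ be an additive coordinate on $\alpha_Q$. In characteristic 2, the ring $H^*(\alpha_Q,k)$ is the polynomial algebra on the degree one classes $T,T^2,\ldots,T^{Q/2}$ ([4], Part I, 4.27). After adding an element of $k[\alpha_Q]$ to $t$, we may therefore assume
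$$\kappa=\sum_{i\ge j}\kappa_{ij}\,T^{2^i}T'^{\,2^j}.$$
Since $\kappa^2$ is a coboundary, only terms with $2^i=Q/2$ occur. Then $\kappa^2=0$, so $t^2$ is additive. It generates $k[\alpha_Q]$, because $t$ generates $k[E]$. Taking $t^2$ as the new $T$ preserves the form of $\kappa$.

(2) Suppose that a lift $P$ exists, and let $P_x$ be its restriction to $\operatorname{Spec}A_x$. The expression $t+T_x^{Q/2}L(T)$ is a 1-cocycle of $E$ with values in $k[P_x]$. It is a coboundary, since $P_x$ is a torsor over an affine scheme. So there is $t_x\in k[P_x]$ with coaction
$$t_x\mapsto t_x+t+T_x^{Q/2}L(T).\tag{5.2}$$
Comparing coactions shows that
$$t_x^2=T_x+f_xL(T_x)^2+a_x,\qquad a_x\in A_x.\tag{5.3}$$
Choose $t_y$ and $a_y$ in the same way. The function
$$\beta=t_x+t_y+\xi^{Q/2}L(T_x)\tag{5.4}$$
is invariant, so it lies in $A_{xy}$. Its square is $\xi+f_yL(\xi)^2+a_x+a_y$, which gives (5.1).

Conversely, suppose that the element in (5.1) equals $a_x+a_y$. Equation (5.3) and its analogue for $y$ define $\alpha_2$-torsors over the two charts of the given torsor. Formula (5.2) preserves these equations and makes them $E$-torsors. Formula (5.4) glues them equivariantly. ∎

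*Proof of Theorem 5.1.* Suppose that $X=Y/G$ is a minimal presentation, and put $e=e_0$. We will use Proposition 4.2 throughout.

Assume first that $G\cong\alpha_{2^e}$. In (3.2), extremality gives $s=2^el$ with $l=\operatorname{ord}c$, and we have $2l\ge\delta$. By (4.1), $2l\le\delta$. So (a) holds.

Now assume that $G\not\cong\alpha_{2^e}$. Let $b$ be the largest integer with $G/G_{e-b}\cong\alpha_{2^b}$, and put $Q=2^b$. Then $1\le b<e$. Lemma 5.2 applies to $E=G/G_{e-b-1}$, and $L\ne0$ by the choice of $b$. The $\alpha_Q$-torsor $Y^*/G_{e-b}$ is extremal and satisfies (5.1). Write $\xi=c\varepsilon$ with $\operatorname{ord}c=s/Q$, and put $\ell=L(c)$.

For $a\in A_{xy}$, let $\sigma(a)\in k((y))$ be $y^s$ times the coefficient of $zx^{-1}$ in $a$. The map $\sigma$ is $k((y))$-linear, and
$$\sigma(\varepsilon)=1,\qquad\sigma(A_x+A_y)\subset y^sk[[y]],\qquad\sigma(a^2)=\sigma(a)^2.$$
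To check the last identity, write $a=a_0+a_1z$. The coefficient of $z$ in $a^2$ is $xy^sa_1^2$, plus, for $n$ odd, a term containing only even powers of $x$.

Both $x$ and $z$ annihilate the class of $\varepsilon$ in $H$. Let $g$ be as in (3.3), and let $g_0$ be its image in $A/(x,z)=k[[y]]$. By Lemma 3.1, the class of $gL(\xi)^2$ in $H$ is then $g_0\ell^2\varepsilon$. Applying $\sigma$ to (5.1), we get
$$c+(c^Qy^{1-2s}+\gamma^2+g_0)\,\ell^2+\sigma(\beta)^2\in y^sk[[y]].$$
Since $s$ is even, differentiation gives
$$\frac{dc}{dy}+\Bigl(c^Qy^{-2s}+\frac{dg_0}{dy}\Bigr)\ell^2\in y^sk[[y]].$$

The expression in parentheses has order $-s$. If the lowest term of $L$ has degree $2^i\le Q/2$, then $\ell^2$ has order $2^{i+1}s/Q\le s$. As $dc/dy$ has no pole, we must have $2^i=Q/2$. Thus $L$ is a nonzero multiple of $T^{Q/2}$, and rescaling $t$ gives $E\cong M_{b+1}$. Moreover, the second summand above is a unit, so $dc/dy$ is a unit too. Hence $\operatorname{ord}c=1$ and $s=2^b$.

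Since $e\ge b+1$, (4.1) now gives $\delta<2$. If $\delta=1/2$, then $e=b+2$ and $m=s$. If $\delta=3/2$, then $e=b+1$ and $m=s/2$. In both cases $2^{e-1}=2m$, contrary to Proposition 4.2(3). Therefore $\delta=1$, $e=b+1$ and $G\cong M_e$. So (b) holds. This proves the necessity of the conditions, and also (1).

We turn to existence. In case (a), take the $\alpha_{2^e}$-torsor $P$ with $c=y^l$ and $g=0$.

In case (b), start with the $\alpha_Q$-torsor with $Q=s$, $c=y$ and $g=0$. We check (5.1) for $L(T)=T^{Q/2}$. Up to a square summand, $\xi+f_y\xi^Q$ equals
$$y(\varepsilon+\varepsilon^Q)=y\sum_{j=0}^{e-2}\bigl(y^{1-2s}+(xy)^{-1}\bigr)^{2^j}.$$
The pure powers of $y$ lie in $A_y$, and $y(xy)^{-1}\in A_x$. For $1\le j\le e-2$, the equation $y=(z/x)^2+y^s\Phi/x^2$ shows that $y(xy)^{-2^j}$ is a square modulo $A_x$. So the torsor lifts to an $M_e$-torsor $P$.

In both cases the quotient $\alpha_2$-torsor of $P$ is extremal, and its equation $f_y$ is $y^{1-s}$ up to a square summand. The ring $A$ has a derivation with
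$$x\mapsto0,\qquad y\mapsto y^s,\qquad z+y^r\mapsto x.$$
It takes $f_y$, and hence $f_x$, to 1. So this $\alpha_2$-torsor is regular. Since $e=e_0$, Proposition 4.1 shows that $P$ is the punctured spectrum of a power series ring $B=\Gamma(P,\mathcal O)$ in two variables. The group scheme acts on $B$ with ring of invariants $A$, and this is a presentation of $X$.

Assertion (2) follows from Proposition 4.2(2) and Theorem 2.1. Finally, a strict presentation would be minimal, so its group scheme would have order $2^{e_0}\ge4$ and would equal its stabilizer $\alpha_2$. This contradiction proves (3). ∎

## References

1. M. Artin, Coverings of the rational double points in characteristic $p$, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, pp. 11–22.
2. M. Demazure and P. Gabriel, Groupes Algébriques I, Masson, Paris, 1970.
3. M. Hashimoto, Classification of the linearly reductive finite subgroup schemes of $SL_2$, Acta Math. Vietnam. **40** (2015) 527–534.
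4. J.C. Jantzen, Representations of Algebraic Groups, Second Edition, American Mathematical Society, 2003.
5. C. Liedtke, G. Martin and Y. Matsumoto, Linearly reductive quotient singularities, arXiv:2102.01067.
6. C. Liedtke, G. Martin and Y. Matsumoto, Torsors over the rational double points in characteristic $p$, arXiv:2110.03650.
7. C. Liedtke and M. Satriano, On the birational nature of lifting, Adv. Math. **254** (2014) 118–137.
8. A. Marrama, A purity theorem for torsors, Master's thesis, Leiden, 2016.
9. Y. Matsumoto, Purely inseparable coverings of rational double points in positive characteristic, arXiv:2003.10344.
10. L. Moret-Bailly, Un théorème de pureté pour les familles de courbes lisses, C. R. Acad. Sci. Paris Sér. I **300** (1985) 489–492.
11. D. Mumford, Abelian Varieties, Oxford University Press, Oxford, 1970.
12. S. Skryabin, Invariants of finite group schemes, J. London Math. Soc. **65** (2002) 339–360.
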